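# A short proof of Simpson's effective Seifert–Van Kampen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson proved that pushouts of connected loop spaces, with their delooping structure, can be calculated effectively in any finite range. In particular, one can calculate a finite model of the $n$-type of $\Omega X$ for a finite simply connected complex $X$. We give a short, self-contained proof. The construction repeats a single pushout $n+1$ times. Its correctness follows from the relative Hurewicz theorem and the spectral sequence of a double complex, without any delooping theorem. We also correct an error of one degree in Simpson's auxiliary connectivity estimate, and show that the corrected estimate is sharp.

## 1. Introduction

### Definitions

For a bisimplicial set $A=(A_{p,k})$, write $A_p$ for the *column* $k\mapsto A_{p,k}$ and $|A|$ for the realization. Call $A$ a *1-connected precat* if $A_0=*$ and $A_1$ is connected. The other columns need not be connected, but they are all pointed by $A_0$. Restriction to the edges $01,12,\dots,(m-1)m$ gives the *Segal map*
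$$\sigma_m\colon A_m\longrightarrow A_1^m .$$
We call $A$ *Segal* if every $\sigma_m$ is a weak equivalence. The 1-connected precats that are Segal are Simpson's 1-connected Segal groupoids with one object.

A map is *$k$-connected* if, at all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. Simpson's term "$(m,k)$-arranged" means that $\sigma_m$ is $k$-connected.

A simplicial or bisimplicial set is *effective* if it is finite in each degree and an algorithm lists its simplices and simplicial operators. It is *finite* if it has finitely many nondegenerate simplices.

The loop space of a pointed space $X$, with its delooping structure, is the bisimplicial set
$$(\Pi X)_{p,k}=\{\text{maps }|\Delta^p|\times|\Delta^k|\to X\text{ sending }\{\text{vertices}\}\times|\Delta^k|\text{ to }*\}.$$
Its first column is the singular complex of $\Omega X$. If $A_0=*$, the characteristic maps of bisimplices define a natural map
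$$\eta\colon A\to\Pi|A|,$$
whose component $\eta_1$ corresponds to the usual map $|A_1|\to\Omega|A|$.

### Results

In §3 we define an operation $R_m$ by one explicit pushout. It is Simpson's $\mathrm{Arr}(-,m)$.

**Theorem 1.** *Let $A$ be a 1-connected precat, let $n\ge0$, and put $B=(R_{n+2})^{n+1}A$.*

1. *$B$ is a 1-connected precat containing $A$, and $|A|\to|B|$ is a weak equivalence.*
2. *For $1\le l\le n+2$, the maps $\sigma_l\colon B_l\to B_1^l$ and $\eta_l\colon B_l\to(\Pi|B|)_l$ are $(n+1)$-connected. In particular, $B_1$ has the $n$-type of $\Omega|A|$.*
3. *If $A$ is effective, then so is $B$, uniformly in $A$ and $n$. If $A$ is finite, then so is $B$.*

This gives the calculation in [S1, Corollaries 2.5–2.8]. It also gives the two forms in which Simpson states his main result: [S1, Theorem 7.3], and the algorithm announced in his introduction.

**Corollary 2.** *Let $A\leftarrow D\to A'$ be an effectively given diagram of 1-connected precats, for example of 1-connected Segal groupoids with one object. Then the Segal groupoid pushout $\mathrm{SeCat}(A\cup_DA')$ can be calculated effectively, up to equivalence, in any finite range of columns and homotopy degrees.*

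**Corollary 3.** *Given $n$ and an effective simply connected simplicial set $X$, one can calculate $\Pi|X|$ in the range of Theorem 1. In particular, one can calculate a finite simplicial set with the $n$-type of $\Omega|X|$, and the groups $H_i(\Omega|X|;\mathbb Z)$ for $i\le n$. No certificate of simple connectivity and no unbounded search is needed.*

The link with the loop space is the following estimate.

**Theorem 4.** *Let $A$ be a 1-connected precat and $N\ge2$. Suppose that $\sigma_m$ is $(N-m)$-connected for $2\le m\le N$. Then:*

1. *$\Pi|A|$ is a 1-connected Segal groupoid, and $|\eta|$ is a weak equivalence;*
2. *$\eta_1$ is $(N-2)$-connected;*
3. *$\eta_m$ is $(N-m)$-connected for $2\le m\le N$.*

*In particular, if $A$ is Segal, then every $\eta_m$ is a weak equivalence.*

Under the same hypotheses, [S1, Theorem 2.1] asserts an isomorphism on $\pi_i(A_m)$ whenever $i+m<N$. Theorem 4 proves all of this except injectivity at $(m,i)=(1,N-2)$. That remaining assertion is false for every $N\ge3$, as we show in §6. The error does not affect the effectivity statements.

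### Previous work and what is new

The effectivity theorem is due to Simpson [S1]; see also his book [S2]. Numbered references below are to [S1].

There are several other descriptions of loop spaces.

- The cobar construction of Adams [A], in Baues's geometric form [Ba], gives a cell complex of finite type for $\Omega|X|$ when $X$ is finite and $X_0=X_1=*$.
- Barkan and Steinebrunner [BS], following Dugger and Spivak [DS], express the Segal completion of any simplicial space as an infinite colimit over necklaces. To deduce Theorem 1 from this, one would still need a finiteness estimate and Segal's delooping theorem [Se, Proposition 1.5].
- Wärn [W] describes loop spaces of pushouts by a sequence of approximations. These involve homotopy pullbacks and are not given as finite complexes.

Homotopy groups and Postnikov systems are computed in [Br] and, without a certificate of simple connectivity, in [Č].

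What is new here is the proof, the count of $n+1$ steps, and the sharp range in Theorem 4. The simplifications relative to [S1] are as follows.

| Task | In [S1] | Here |
|---|---|---|
| Make the Segal maps highly connected | About $(n+2)^2$ operations with varying $m$, and a cell-by-cell analysis of their interaction | One operation, repeated $n+1$ times, and a section on homotopy groups |
| Compare with the loop space | A second operation using horns, repeated fibrant replacement, an infinite double induction, and Segal's theorem | One finite induction, which also proves the connected case of Segal's theorem |
| Treat a general simply connected $X$ | Search for a proof that $\pi_1=1$ | Solve integer linear equations |

We use no result of [S1]. We make no claim that the resulting complexes are small.

## 2. Standard tools

For a map $f$, let $\pi_j(f)$ and $H_j(f)$ denote the relative groups of its mapping cylinder. Besides elementary homotopy theory, we use the following textbook facts.

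**(T1)** $k$-connected maps are closed under composition, finite products and retracts. A pushout of a $k$-connected inclusion of simplicial sets is $k$-connected. If $f$ is $k$-connected, then $H_j(f)=0$ for $j\le k$ [H, Ch. 4].

**(T2)** (Hurewicz.) Let $f\colon Y\to Z$ be a $(q-1)$-connected map of connected spaces. If $q\ge2$, then $H_q(f)$ is the quotient of $\pi_q(f)$ by the action of $\pi_1Y$ [H, Theorem 4.37]. If $q=1$ and $\pi_1Z$ is abelian, then $\pi_1(f)$ and $H_1(f)$ both equal the cokernel of $\pi_1Y\to\pi_1Z$.

**(T3)** A map of bisimplicial sets that is a weak equivalence on each row induces a weak equivalence of realizations. For any map $f$ of bisimplicial sets, the double complex of chains gives a first-quadrant spectral sequence
$$E^1_{p,j}=H_j(f_p)\Longrightarrow H_{p+j}(|f|),\qquad d^1=\textstyle\sum_i(-1)^id_i .$$
See [GJ, Ch. IV, §§1–2].

**(T4)** For a path-connected pointed space $Z$, let $\mathrm{Sing}_0Z$ consist of the singular simplices with all vertices at the base point. Then $|\mathrm{Sing}_0Z|\to Z$ is a weak equivalence [M, §§8, 16].

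## 3. One pushout gains one degree

Let $A$ be a 1-connected precat and fix $m\ge2$.

### A section on homotopy groups

For $1\le j\le m$, let $u_j\colon A_1\to A_m$ be induced by the surjection $[m]\to[1]$ that jumps between $j-1$ and $j$. Since $A_0=*$, the composite $\sigma_mu_j$ is the inclusion of the $j$-th factor. Hence, for $i\ge1$, the function
$$t\colon\pi_i(A_1)^m\to\pi_i(A_m),\qquad t(a_1,\dots,a_m)=u_1(a_1)\cdots u_m(a_m),$$
satisfies $\sigma_mt=\mathrm{id}$. It is natural in $A$, though it need not be a homomorphism. (Simpson uses the same degeneracies to lift cells.)

### The operation

Let $I^m\subset\Delta^m$ be the *spine*, the union of the edges $(j-1)j$. For simplicial sets $K$ and $L$, put $(K\boxtimes L)_{p,k}=K_p\times L_k$. A map $\Delta^m\boxtimes L\to A$ is the same as a map $L\to A_m$. A map $I^m\boxtimes L\to A$ is the same as a map $L\to A_1^m$.

For any $K\subset L$, the inclusion
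$$(I^m\boxtimes L)\cup(\Delta^m\boxtimes K)\ \subset\ \Delta^m\boxtimes L \tag{1}$$
is the identity on column $0$. Its realization is the inclusion of a deformation retract, because $|I^m|\subset|\Delta^m|$ is one. So a pushout along (1) changes neither column $0$ nor the homotopy type of the realization.

Factor $\sigma_m$ through its mapping cylinder:
$$A_m\hookrightarrow C\xrightarrow{\ \simeq\ }A_1^m .$$
The map $C\to A_1^m$ and the identity of $A_m$ together define a map
$$U:=(I^m\boxtimes C)\cup(\Delta^m\boxtimes A_m)\longrightarrow A .$$
Set
$$R_mA=A\cup_U(\Delta^m\boxtimes C).$$
On columns, this definition reads:

$(\ast)$ $(R_mA)_p$ is obtained from $A_p$ by attaching a copy of $C$ along $\varphi^*\colon A_m\to A_p$ for each $\varphi\colon[p]\to[m]$ that is not a simplex of $I^m$.

**Lemma 5.** *Suppose that the Segal map $\sigma_m$ of $A$ is $k$-connected, where $k\ge0$. Then $B=R_mA$ is a 1-connected precat whose Segal map $\sigma_m$ is $(k+1)$-connected.*

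*Proof.* The inclusion $A_m\subset C$ is $k$-connected. By $(\ast)$ and (T1), so is every $A_p\to B_p$. In particular, $B_1$ is connected.

Taking $\varphi=\mathrm{id}$ in $(\ast)$ shows that $A_m\to B_m$ factors through $C\simeq A_1^m$. This map is surjective on $\pi_0$ and $C$ is connected, so $B_m$ is connected.

Let $1\le i\le k$ and $y\in\pi_i(B_m)$. Lift $y$ to $x\in\pi_i(A_m)$. The elements $x$ and $t\sigma_mx$ have the same image in $\pi_i(C)\cong\pi_i(A_1)^m$, hence in $\pi_i(B_m)$. By naturality, $y=t\sigma_my$.

Thus the Segal map of $B$ is injective on $\pi_i$ for $i\le k$. It is surjective on all homotopy groups because $t$ is a section. ∎

## 4. Proof of Theorem 4

Put $X=|A|$ and $S=\Pi X$.

### Part 1

The cells of $X$ coming from columns $0$ and $1$ form the reduced suspension of the connected space $|A_1|$. All other cells have dimension at least $2$. So $X$ is simply connected, and $S_1$ is connected.

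The column $S_p$ is the singular complex of the space of maps $(|\Delta^p|,\text{vertices})\to(X,*)$. A simplex deformation retracts onto its spine, so $S$ is Segal. In particular, $S_p\simeq(\Omega X)^p$ is connected and has abelian fundamental group.

The $k$-th row of $S$ is $\mathrm{Sing}_0(X^{|\Delta^k|})$. The inclusion $X\to X^{|\Delta^k|}$ of the constant maps is a homotopy equivalence. By (T4) and (T3), the inclusion $|\mathrm{Sing}_0X|\to|S|$ is therefore a weak equivalence. Its composite with evaluation $\varepsilon\colon|S|\to X$ is the weak equivalence of (T4). Hence $\varepsilon$ is a weak equivalence. So is $|\eta|$, since $\varepsilon|\eta|=\mathrm{id}$.

### Parts 2 and 3

For each $p\ge2$ we have a commutative square
$$\begin{array}{ccc}
A_p&\xrightarrow{\ \eta_p\ }&S_p\\
{\scriptstyle\sigma_p}\big\downarrow&&\big\downarrow{\scriptstyle\simeq}\\
A_1^p&\xrightarrow{\ \eta_1^p\ }&S_1^p .
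\end{array}\tag{2}$$
It shows that part 3 follows from part 2.

The map $\eta_1$ is $0$-connected. Suppose inductively that it is $(q-1)$-connected, where $1\le q\le N-2$. We must show that $\pi_q(\eta_1)$ is trivial.

By (2),
$$\eta_p\text{ is }\min(q-1,N-p)\text{-connected}\qquad(2\le p\le N).\tag{3}$$
Moreover, $\sigma_2$ is $q$-connected. So $A_2$ is connected, and the five lemma applied to (2) gives an isomorphism
$$(d_2,d_0)\colon\pi_q(\eta_2)\xrightarrow{\ \cong\ }\pi_q(\eta_1)\times\pi_q(\eta_1),\qquad s_1a\mapsto(a,1),\quad s_0a\mapsto(1,a).\tag{4}$$

**The group $H_q(\eta_1)$ vanishes.** The spectral sequence (T3) for $\eta$ converges to zero, by part 1. It therefore suffices to show that no nonzero differential leaves or enters $E_{1,q}$, whose first page is $H_q(\eta_1)$.

- None leaves, because $\eta_0$ is an isomorphism.
- Consider $d^1\colon H_q(\eta_2)\to H_q(\eta_1)$. By (4), the images of $s_0$ and $s_1$ generate $\pi_q(\eta_2)$. By (3) and (T2), the same holds for $H_q(\eta_2)$. The simplicial identities show that $d^1=d_0-d_1+d_2$ vanishes on these images.
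- Every other incoming differential starts at a subquotient of $H_j(\eta_p)$, with $p\ge3$ and $j=q+2-p\ge0$. Here $j\le q-1$ and $j\le N-p$, so this group is zero by (3).

For $q=1$, (T2) now completes the inductive step.

**For $q\ge2$, the group $\pi_1(A_1)$ acts trivially on $\pi_q(\eta_1)$.** Let $\gamma\in\pi_1(A_1)$ and $a\in\pi_q(\eta_1)$. Under (4), both $(s_0\gamma)\cdot(s_1a)$ and $s_1a$ map to $(a,1)$, so they are equal. Applying $d_1$ gives $\gamma\cdot a=a$.

Thus $\pi_q(\eta_1)\cong H_q(\eta_1)=0$ by (T2), and the induction is complete. The last assertion of the theorem follows by taking $N$ arbitrarily large. ∎

The spectral sequence step follows the pattern of Zeeman's comparison theorem [Z]. The last step is a relative form of the usual proof that an H-space is simple.

## 5. The effectivity statements

### Proof of Theorem 1

Put $m=n+2$. The Segal map $\sigma_m$ of $A$ is $0$-connected, since its target is connected. Apply Lemma 5 a total of $n+1$ times. It shows that $B$ is a 1-connected precat whose Segal map $\sigma_m$ is $(n+1)$-connected. Each step is a pushout along (1), which proves part 1.

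For $l\le m$, the map $\sigma_l$ is a retract of $\sigma_m$. On the sources, use the inclusion $[l]\subset[m]$ and its retraction $i\mapsto\min(i,l)$. On the targets, use projection to the first $l$ factors and insertion of base points. Hence the Segal maps $\sigma_l$ of $B$ are $(n+1)$-connected for $l\le n+2$. The map $\sigma_{n+3}$ is automatically $0$-connected.

Theorem 4 therefore applies to $B$ with $N=n+3$, and shows that $\eta_1$ is $(n+1)$-connected. Square (2) for $B$ gives the rest of part 2.

Finally, $(\ast)$ gives the explicit formula
$$(R_mA)_{p,k}=A_{p,k}\ \sqcup\ \Big((\Delta^m_p\setminus I^m_p)\times\big((\{1,\dots,k\}\times A_{m,k})\sqcup (A_{1,k})^m\big)\Big).$$
The simplicial operators are those induced on the defining products and pushouts of finite sets. So $R_m$ preserves effectivity. If $A$ is finite, then so are $C$, $\Delta^m\boxtimes C$ and $R_mA$. ∎

### Proof of Corollary 2

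The bisimplicial set $P=A\cup_DA'$ is an effective 1-connected precat. Simpson's $\widehat P=\mathrm{SeCat}(P)$ is obtained from $P$ by freely adjoining extensions along the inclusions (1), so as to become Segal. We use only two features of this construction: $\widehat P$ is Segal, and $P\to\widehat P$ is a possibly transfinite composite of pushouts along inclusions (1). In particular, $\widehat P_0=*$, and $|P|\to|\widehat P|$ is a weak equivalence.

We check by induction on the attachments that every simplex of $\widehat P_1$ lies in the base component. This holds for the simplices of $P_1$. A newly attached simplex in column $1$ is an edge of some $x\in\widehat P_{m,k}$ whose spine edges were already present. Those edges lie in the base component by induction. By the Segal condition, $x$ lies in the base component of $\widehat P_m$. Hence all its edges lie in the base component of $\widehat P_1$.

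So Theorem 4 applies to $\widehat P$. Put $B=(R_{n+2})^{n+1}P$ and consider the maps of bisimplicial sets
$$B\xrightarrow{\ \eta\ }\Pi|B|\longleftarrow\Pi|P|\longrightarrow\Pi|\widehat P|\xleftarrow{\ \eta\ }\widehat P .$$
They are all compatible with the maps from $P$. The last three are weak equivalences on every column. The first is $(n+1)$-connected on the columns up to $n+2$, by Theorem 1.

Thus the effective precat $B$ calculates the $n$-types of these columns of $\widehat P$, together with the simplicial operators between them. Any finite range is covered by a suitable $n$. ∎

### Proof of Corollary 3

By Theorem 1, it suffices to construct an effective 1-connected precat $A$ with $|A|\simeq|X|$. The $(n+1)$-skeleton of $B_1$ is then the required finite model, and it has the homology of $\Omega|X|$ in degrees at most $n$.

If $X_0=X_1=*$, take $A_{p,k}=X_p$. In general, we collapse the 1-skeleton and then kill the extra homology, as in Quillen's plus construction.

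Let $G$ be the 1-skeleton of $X$ and put $Y=X/G$, so that $Y_0=Y_1=*$. The map $X\to Y$ is an isomorphism on $H_i$ for $i\ne2$, and there is an exact sequence
$$0\to H_2(X)\to H_2(Y)\to H_1(G)\to0 .$$
The last group is free. By integer linear algebra, find normalized 2-chains $z_1,\dots,z_r$ of $X$ whose boundaries form a basis of $H_1(G)$. Their classes form a basis of a complement of $H_2(X)$ in $H_2(Y)$.

Each $z_j$ is represented by an explicit simplicial map from a 2-sphere to $Y$. To construct it, write $z_j=\sum_{i=1}^{h}(x_i-x_i')$ with $x_i,x_i'\in Y_2$ and $h\ge3$, padding with the degenerate simplex if necessary. Take the union of two cones on a cyclically directed $h$-gon. Send the triangles of one cone to the $x_i$ and those of the other to the $x_i'$. There is no compatibility condition to check, since $Y_1=*$.

Let $T$ be the wedge of these $r$ spheres with a maximal tree collapsed. We obtain a map $g\colon T\to Y$ with $T_0=*$. Define $A_p$ to be the reduced simplicial mapping cone of the map of pointed sets $g_p\colon T_p\to Y_p$.

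Then $A$ is effective, $A_0=*$, and $A_1$ is a wedge of circles. The space $|A|$ is the reduced mapping cone of $|g|$. By the choice of the $z_j$, the composite $|X|\to|Y|\to|A|$ is a homology isomorphism. Both ends are simply connected CW complexes, so it is a homotopy equivalence by Whitehead's theorem. ∎

## 6. Theorem 4 is sharp

Fix $N\ge3$. The simplicial set $K=\Delta^2/I^2$ is contractible, with one vertex and one nondegenerate edge. Define
$$A_p=K_p\wedge S^{N-2}.$$
Then $A_0=*$ and $A_1=S^{N-2}$. Every $A_m$ is a wedge of $(N-2)$-spheres, so both $A_m$ and $A_1^m$ are $(N-3)$-connected. The section $t$ of §3 then shows that every $\sigma_m$ is $(N-2)$-connected. Thus the hypotheses of Theorem 4 hold.

However, $|A|=|K|\wedge S^{N-2}$ is contractible. So the map
$$\mathbb Z=\pi_{N-2}(A_1)\longrightarrow\pi_{N-2}(\Omega|A|)=0$$
is not injective. This contradicts [S1, Corollary 2.2] as printed.

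Nor can another target $A'$ satisfy [S1, Theorem 2.1]. The asserted bijections on $\pi_0$ would make $A'$ a 1-connected precat, and it would be Segal with contractible realization. Theorem 4 would then make $A_1'$ weakly contractible, so $\pi_{N-2}(A_1)\to\pi_{N-2}(A_1')$ could not be injective.

## References

[A] J. F. Adams, *On the cobar construction*, Proc. Nat. Acad. Sci. USA 42 (1956), 409–412.

[Ba] H. J. Baues, *Geometry of loop spaces and the cobar construction*, Mem. Amer. Math. Soc. 25 (1980), no. 230.

[Br] E. H. Brown, *Finite computability of Postnikov complexes*, Ann. of Math. 65 (1957), 1–20.

[BS] S. Barkan and J. Steinebrunner, *Segalification and the Boardman–Vogt tensor product*, arXiv:2301.08650.

[Č] M. Čadek, M. Krčál, J. Matoušek, L. Vokřínek and U. Wagner, *Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension*, arXiv:1211.3093.

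[DS] D. Dugger and D. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011), 225–261.

[GJ] P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[M] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.

[S1] C. Simpson, *Effective generalized Seifert–Van Kampen: how to calculate $\Omega X$*, arXiv:q-alg/9710011.

[S2] C. Simpson, *Homotopy Theory of Higher Categories*, Cambridge University Press, 2012; arXiv:1001.4071.

[Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

[W] D. Wärn, *Path spaces of pushouts*, arXiv:2402.12339.

[Z] E. C. Zeeman, *A proof of the comparison theorem for spectral sequences*, Proc. Cambridge Philos. Soc. 53 (1957), 57–62.
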